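\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\XH}{X_{\mathrm H}}
\newcommand{\mon}{\mathfrak m}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=2.2em}

\title{\bfseries A Short Proof of the Explicit Formula for\\
Quantum KdV Hamiltonians at Every Central Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

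\begin{document}
\maketitle

\begin{abstract}
Zhao recently found a formula for commuting quantum KdV Hamiltonians in
the universal Virasoro vertex algebra at every central charge, and showed
that they span the centralizer of the weight-four Hamiltonian in positive
weights. We give a short proof of the whole theorem. The Virasoro
relations are placed in a graded two-parameter family, and zero modes are
computed only to first order in the parameters. Existence of the conserved
classes is decided at a point where the flows become linear. There it
reduces to a divisibility property of the power sums $p_3$ and $p_5$, and
a rank inequality carries it to the generic point. No quantum correction
is calculated, and the classical KdV hierarchy is used only to identify
the classical limit.
\end{abstract}
\begingroup\footnotesize\tableofcontents\endgroup

\section{Introduction}
Give the derivative $u_j:=\partial_x^ju$ weight $j+2$. In each positive
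even weight the Korteweg--de Vries equation $u_t=u_3+6uu_1$ has a
polynomial conserved density, and the list begins with
\[
 u,\qquad u^2,\qquad u^3-\tfrac12u_1^2.
\]
In algebraic terms, the equation is the derivation $X_0$ of
$\Pcal:=\Q[u,u_1,u_2,\ldots]$ that commutes with the total derivative
$\partial$ and sends $u$ to $u_3+6uu_1$. Its conserved quantities form the
kernel of $X_0$ on $\Pcal/\partial\Pcal$.

Quantization replaces $\Pcal$ by the universal Virasoro vertex algebra
$V^c$, with conformal vector $\omega$, and $\partial$ by the translation
operator $T$. Write $f(n)$ for the coefficient of $z^{-n-1}$ in $Y(f,z)$.
The product $f(0)g$ induces a Lie bracket on $V^c/TV^c$, and the zero mode
of $\omega(-1)\omega$ takes the place of $X_0$. Our purpose is to simplify
the proof of the following theorem of Zhao \cite{Zhao}.
\begin{quote}
\textbf{Main result (Theorem~\ref{thm:main}).}
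For every $c\in\C$, the centralizer of $[\omega(-1)\omega]$ in $V^c/TV^c$
vanishes in odd weights and is a line in each weight $2k\ge2$. These lines
commute with one another. They have explicit generators $[H_{2k}^{(c)}]$,
polynomial in $c$, whose classical limits are the Gelfand--Dickey
densities.
\end{quote}

The first few Hamiltonians go back to Sasaki and Yamanaka \cite{SY}, and
Bazhanov, Lukyanov, and Zamolodchikov connect the hierarchy with transfer
operators \cite{BLZ}. Feigin and Frenkel prove existence for generic $c$
by means of screening operators and a quantum BGG resolution \cite{FF}.
Yanagida starts from their charges and uses Koszul complexes to study the
cohomology of the resulting flows \cite{Yan}. The only proof of the full
statement that we know is Zhao's. It realizes the Virasoro modes as
differential operators of infinite order and computes their symbols. It
then finds the weight-six Hamiltonian by a mode calculation, proves
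exactness of a Koszul complex for the nonlinear third and fifth KdV flows
with the help of the Gelfand--Dickey densities, and lifts an injectivity
criterion to formal power series. A further rescaling argument reaches
$c=0$.

In symmetric PBW coordinates, Zhao's densities are
\[
 \boxed{F_k=(1+M)^{-1}u^k,}
\]
with $M$ nilpotent in each weight. Our proof that they are conserved has
four steps.
\begin{enumerate}[label=(\roman*)]
\item The two terms of the Virasoro bracket receive independent
coefficients $a$ and $b$. A grading and a first-order calculation then
replace the symbol calculus and give all degree bounds.
\item A triangularity argument shows that every conserved class of
positive weight is a multiple of some $F_k$. It remains to show that a
nonzero conserved class of weight $2k$ exists for generic $a,b$.
\item In weight six such a class exists because the weight-four action
maps a plane to a line. This provides a second flow that commutes with the
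first.
\item As $b\to0$ and $a/b\to0$, the two flows become $u_t=u_3$ and
$u_t=u_5$. These have obvious quadratic conserved densities, and their
Koszul complex is exact in the middle. A comparison of ranks gives
existence in every even weight.
\end{enumerate}

Several ingredients are borrowed. The formula, the triangularity in (ii),
the use of a Koszul complex, and the divisibility argument in
Lemma~\ref{lem:linear} come from \cite{Zhao}, and we prove again what we
use. That one higher symmetry yields infinitely many when the symbols of
the linear parts are coprime is the principle of Sanders and Wang
\cite{SW}; see also \cite{Chen}. Deforming a kernel by semicontinuity, and
deducing commutativity from parity, are both in \cite{FF}. Step (iii) is a
count of the kind introduced by Zamolodchikov \cite{Zam}. What is new
relative to \cite{Zhao} is the graded family and the passage from the
linear flows directly to the quantum ones, with no stop at the nonlinear
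classical hierarchy.

Section~\ref{sec:family} introduces the family, and
Section~\ref{sec:reduction} treats reduction and extraction. The formula
and the theorem are stated in Section~\ref{sec:formula}.
Section~\ref{sec:linear} proves existence, and Section~\ref{sec:end}
finishes the proof. We assume only the PBW theorem, the vertex algebra
identities \eqref{eq:rules}--\eqref{eq:square}, the algebraic independence
of power sums, and, for the classical limit, elementary facts about
pseudodifferential operators.

\section{Symmetric PBW coordinates and leading terms of zero modes}
\label{sec:family}

\subsection{A graded two-parameter family}
Put $u_0:=u$; our $u_j$ is denoted $u_{-j}$ in \cite{Zhao}. The monomial
$u_{j_1}\cdots u_{j_m}$ has \emph{factor number} $m$ and \emph{weight}
$\sum_i(j_i+2)$. Define derivations of $\Pcal$ by
\[
 D_su_j:=u_{j+s},\qquad \XH u_j:=6\,\partial^j(uu_1),
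\]
so that $\partial=D_1$ and $X_0=\XH+D_3$. For a commutative $\Q$-algebra
$B$, put $\Pcal_B:=B\otimes\Pcal$ and $\Fcal_B:=\Pcal_B/\partial\Pcal_B$.
The weight-$w$ part of $\Fcal_B$ is written $\Fcal_{B,w}$.

Let $\Vcal$ be the universal vertex algebra over $\Q[a,b]$ generated by a
vector $U$ of weight two with
\begin{equation}\label{eq:bracket}
 \sum_{n\ge0}\frac{\lambda^n}{n!}U(n)U
   =a(T+2\lambda)U+\frac b2\lambda^3\vac.
\end{equation}
In modes this reads
\begin{equation}\label{eq:modes}
 [U(m),U(n)]=a(m-n)U(m+n-1)+\frac b2\,m(m-1)(m-2)\delta_{m+n,2}.
\end{equation}
Over the field $K:=\Q(a,b)$ it is the Virasoro vertex algebra, with
$U=a\omega$ and $c=6b/a^2$. Set $U_j:=j!\,U(-j-1)$ and
\[
 \sigma(u_{j_1}\cdots u_{j_m}):=\frac1{m!}\sum_{\tau\in S_m}
     U_{j_{\tau(1)}}\cdots U_{j_{\tau(m)}}\vac.
\]
By the PBW theorem, $\sigma:\Pcal_{\Q[a,b]}\to\Vcal$ is a
weight-preserving linear isomorphism, and $[T,U_j]=U_{j+1}$ gives
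$\sigma\partial=T\sigma$. \emph{We identify the two modules through
$\sigma$.} Thus $f(n)g$ is defined for differential polynomials $f,g$,
while $fg$ always means the polynomial product. Note that
$u_r(-1)u_r=u_r^2$. We use the standard identities \cite{Kac}
\begin{gather}
 [\partial,f(0)]=0,\qquad(\partial f)(n)=-nf(n-1),\qquad
 [f(0),g(n)]=(f(0)g)(n),\label{eq:rules}\\
 (f(-1)f)(0)=2\sum_{n\ge0}f(-1-n)f(n).\label{eq:square}
\end{gather}

Two properties can be read off from \eqref{eq:modes}. First, the relation
is homogeneous for the \emph{degree} defined by
\[
 \deg U(n)=\deg u_j=\deg a=1,\qquad\deg b=2.
\]
Hence $\sigma$ preserves degree, and degrees add under every product
$f(n)g$. Second, all modes commute at $a=b=0$, so for $n\ge0$
\begin{equation}\label{eq:commutative}
 f(n)g\equiv0,\qquad f(-1-n)g\equiv\frac{(\partial^nf)\,g}{n!}
 \pmod{(a,b)}.
\end{equation}

\subsection{Zero modes to first order}
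By \eqref{eq:commutative}, the zero mode of $h\in\Pcal$ has an expansion
\begin{equation}\label{eq:expansion}
 h(0)=\sum_{i+j\ge1}a^ib^jZ_{ij}(h),\qquad
 Z_{ij}(h)\in\operatorname{End}_\Q\Pcal,
\end{equation}
which is finite on each vector.

\begin{lemma}[Leading terms]\label{lem:leading}
The operator $Z_{ij}(u^2)$ changes factor number by $2-i-2j$, and
\[
 Z_{10}(u^2)=\XH,\qquad Z_{01}(u^2)=D_3,\qquad Z_{01}(u_1^2)=-D_5.
\]
\end{lemma}
\begin{proof}
The first claim holds because $(u^2)(0)$ raises degree by two.

By \eqref{eq:rules}, $h(0)$ commutes with $\partial$ and is a derivation
of the $(-1)$-product. Take the terms linear in $a,b$ and use
\eqref{eq:commutative}. This shows that $Z_{10}(h)$ and $Z_{01}(h)$ are
derivations of the polynomial product commuting with $\partial$, so they
are determined by their values on $u$. Equations \eqref{eq:bracket} and
\eqref{eq:rules} give
\[
 \sum_{n\ge0}\frac{\lambda^n}{n!}u_r(n)u
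  =(-\lambda)^r\Bigl(a(u_1+2\lambda u)+\frac b2\lambda^3\Bigr).
\]
By \eqref{eq:square} and \eqref{eq:commutative}, we obtain $(u_r^2)(0)u$
modulo $(a,b)^2$ on replacing each $\lambda^n$ here by $2u_{r+n}$:
\[
 (u_r^2)(0)u\equiv(-1)^r\bigl(a(2u_1u_{2r}+4uu_{2r+1})+b\,u_{2r+3}\bigr).
\]
The cases $r=0$ and $r=1$ give the three formulas.
\end{proof}

Put $\kappa:=b/a$, of degree one, and let $A:=\Q[a,\kappa]\subset K$. The
\emph{weight-four action} on $\Pcal_A$ is
\begin{equation}\label{eq:X}
 \boxed{X:=a^{-1}(u^2)(0)
   =\sum_{i+j\ge1}a^{i+j-1}\kappa^jZ_{ij}(u^2).}
\end{equation}
It commutes with $\partial$, raises weight by three, and raises degree by
one. By Lemma~\ref{lem:leading}, the remainder $R:=X-\XH$ does not raise
factor number. Every case we need is a specialization of $A$:
\begin{center}
\begin{tabular}{lll}
\toprule
$(a,\kappa)$ & vertex algebra & operator $X$\\
\midrule
$(\hbar,1)$ & the family over $\Q[\hbar]$ used in \cite{Zhao}
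            & $X_\hbar=\hbar^{-1}(U(-1)U)(0)$\\
$(0,1)$ & its classical limit $\Pcal$ & $X_0=\XH+D_3$\\
$(1,c/6)$ & $V^c$, with $U=\omega$ & $(\omega(-1)\omega)(0)$\\
\bottomrule
\end{tabular}
\end{center}

\section{Reduction and extraction}\label{sec:reduction}

\subsection{Reduced monomials}
Write $\mon\prec\mon'$ if the monomial $\mon$ has fewer factors than
$\mon'$, or if it has equally many and has the smaller exponent of $u_j$
at the largest $j$ where the exponents differ. This total order is
compatible with multiplication. Call a monomial \emph{reduced} if it is a
power of $u$, or if its variable of largest index has exponent at least
two. This normal form is classical; see \cite{KMGZ}.

\begin{lemma}[Reduction]\label{lem:reduction}
The reduced monomials span a complement of $\partial\Pcal$ in $\Pcal$. The
projection $\Pi$ onto this complement preserves weight and factor number,
and $\Pi\mon$ involves only monomials $\preceq\mon$.
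\end{lemma}
\begin{proof}
Let $u_r$ be the variable of largest index in a monomial $\mon\ne1$. The
largest monomial of $\partial\mon$ is $\mon u_{r+1}/u_r$, and
$\mon\mapsto\mon u_{r+1}/u_r$ is a bijection onto the set of nonreduced
monomials. So, for each weight and factor number, the reduced monomials
and the derivatives $\partial\mon$ together form a basis that is
triangular with respect to the monomial basis.
\end{proof}

We identify $\Fcal_B$ with the $B$-span of the reduced monomials. An
operator $D$ commuting with $\partial$ then acts on $\Fcal_B$ as $\Pi D$.
Let $\pi$ be the map that sets $u_1,u_2,\ldots$ equal to zero. Since
$\pi\partial=0$, we have $\pi\Pi=\pi$.

\subsection{The extraction identity}
For $\mon=\prod_ju_j^{n_j}$, put
$\epsilon(\mon):=n_1+\sum_{j\ge2}(j+1)n_j$. Expanding $\partial^j(uu_1)$
by the Leibniz rule gives
\begin{equation}\label{eq:Hopf}
 \XH\mon=6u\,\partial\mon+6\epsilon(\mon)u_1\mon+N\mon,\qquad
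 N:=6\sum_{j\ge3}\sum_{s=2}^{j-1}\binom js u_su_{j+1-s}\partial_{u_j}.
\end{equation}
If $\mon$ is reduced and is not a power of $u$, then $u_1\mon$ is reduced
and $\epsilon(\mon)\ge2$. For such $\mon$ define
\[
 \Ccal(u_1\mon):=\frac{\mon}{6(\epsilon(\mon)-1)},
\]
and let $\Ccal$ vanish on all other reduced monomials. Zhao's operator on
$\Fcal_A$ is
\[
 \boxed{M:=\Ccal\,\Pi(N+R).}
\]

\begin{lemma}[Extraction identity]\label{lem:extraction}
On $\Fcal_A$ we have $\Ccal\,\Pi X=1+M-\pi$.
\end{lemma}
\begin{proof}
Let $\mon$ be reduced. Since $u\,\partial\mon\equiv-u_1\mon$ modulo
$\partial\Pcal$, equation \eqref{eq:Hopf} gives
\[
 \Ccal\,\Pi X\mon=6(\epsilon(\mon)-1)\,\Ccal\,\Pi(u_1\mon)+M\mon.
\]
The first term on the right equals $\mon$ unless $\mon$ is a power of $u$.
In that case $u_1\mon\in\partial\Pcal$ and the term is zero.
\end{proof}

\section{The formula and the main theorem}\label{sec:formula}

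\begin{proposition}[Finite inverse]\label{prop:inverse}
The operator $M$ is nilpotent on each $\Fcal_{A,w}$. For $k\ge1$, put
\begin{equation}\label{eq:Fk}
 \boxed{F_k:=(1+M)^{-1}u^k=\sum_{r\ge0}(-M)^ru^k\in\Fcal_{A,2k}.}
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item We have $\pi F_k=u^k$. The coefficient in $F_k$ of a monomial with
$m$ factors is a homogeneous polynomial of degree $k-m$ in $a,\kappa$.
\item For any commutative $A$-algebra $B$, the kernel of $X$ on
$\Fcal_{B,w}$ is zero if $w$ is odd, and is contained in $B\cdot F_k$ if
$w=2k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mon$ be reduced. Every monomial of $(N+R)\mon$ is $\prec u_1\mon$.
For $R$ this follows by counting factors, and for $N$ it follows from
$u_su_{j+1-s}\prec u_1u_j$ for $2\le s\le j-1$. The map $\Pi$ keeps this
bound, and $\Ccal$ either kills a monomial or divides it by a multiple of
$u_1$. So $M\mon$ involves only monomials $\prec\mon$. Moreover $M$
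preserves weight and degree, because $N+R$ raises them by three and one,
and $\Ccal$ lowers them by three and one. Each weight contains finitely
many monomials, so $M$ is nilpotent there. Also $F_k$ has degree $k$,
which together with $\pi\Ccal=0$ proves (a).

If $g\in\Fcal_{B,w}$ is killed by $X$, Lemma~\ref{lem:extraction} gives
$g=(1+M)^{-1}\pi g$. Here $\pi g$ is zero for odd $w$ and lies in
$B\cdot u^k$ for $w=2k$. This proves (b).
\end{proof}

We regard $F_k$ as a reduced polynomial, write $H_{2k}:=\sigma(F_k)$, and
set
\[
 F_k^{\hbar}:=F_k\big|_{a=\hbar,\;\kappa=1},\qquad
 F_k^{(c)}:=F_k\big|_{a=1,\;\kappa=c/6}.
\]
At $(a,\kappa)=(\hbar,1)$ the maps $\sigma,\Pi,\Ccal,N,R$ are those of
\cite{Zhao}, so $F_k^\hbar$ is the density constructed there. With this
specialization and $B=\Q[\hbar]$, the following statement is the main
theorem of \cite{Zhao}.

\begin{theorem}[Main theorem]\label{thm:main}
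Let $B$ be a commutative $A$-algebra, and put
$\Vcal_B:=B\otimes_{\Q[a,b]}\Vcal$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Conservation and commutativity.} For all $k,l\ge1$, the
polynomial $F_k$ has weight $2k$, and
\[
 X[F_k]=0\ \text{ in }\Fcal_B,\qquad H_{2k}(0)H_{2l}\in T\Vcal_B.
\]
\item \emph{Uniqueness.} For $w>0$, the kernel of
$X:\Fcal_{B,w}\to\Fcal_{B,w+3}$ is $B\cdot[F_k]$ if $w=2k$, and is zero if
$w$ is odd. So $F_k$ is the only reduced conserved density with
derivative-free part $u^k$ in weight $2k$.
\item \emph{Classical limit.} For $L:=\partial^2+u$,
\[
 F_k^\hbar\big|_{\hbar=0}=I_k:=\frac{4^k}{\binom{2k}k}\,
       \Pi\Res_\partial L^{k-1/2}.
\]
\item \emph{Every central charge.} We have the scaling relation
\begin{equation}\label{eq:scaling}
 F_k^{(c)}=\hbar^{-k}F_k^\hbar(\hbar u,\hbar u_1,\ldots)\big|_{\hbar=6/c},
\end{equation}
and the coefficient of an $m$-factor monomial in $F_k^{(c)}$ is a
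polynomial in $\Q[c]$ of degree at most $k-m$. For every $c\in\C$,
including $c=0$, the vectors $H_{2k}^{(c)}:=\sigma(F_k^{(c)})\in V^c$ have
commuting classes in $V^c/TV^c$. The centralizer of $[\omega(-1)\omega]$
is $\C\,[H_{2k}^{(c)}]\ne0$ in weight $2k$ and is zero in odd weights.
\end{enumerate}
\end{theorem}

\section{Linear flows and existence of conserved classes}
\label{sec:linear}
In this section all operators act on the quotients $\Fcal_B$.

\subsection{Middle exactness for the linear flows}

\begin{lemma}[Linear Koszul complex]\label{lem:linear}
For $k\ge1$, define
\[
 \Fcal_{\Q,2k}\xrightarrow{\ \Phi_0\ }
 \Fcal_{\Q,2k+3}\oplus\Fcal_{\Q,2k+5}\xrightarrow{\ \Psi_0\ }
 \Fcal_{\Q,2k+8}
\]
by $\Phi_0q:=(D_3q,D_5q)$ and $\Psi_0(f,g):=D_5f-D_3g$. Then
$\ker\Phi_0\ne0$ and $\ker\Psi_0=\operatorname{im}\Phi_0$.
\end{lemma}
\begin{proof}
Both maps preserve factor number, so fix it to be $m\ge1$. The
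Gelfand--Dickey transform \cite{GD1}
\[
 u_{j_1}\cdots u_{j_m}\longmapsto\sum_{\tau\in S_m}
      \xi_{\tau(1)}^{j_1}\cdots\xi_{\tau(m)}^{j_m}
\]
is a linear isomorphism from the $m$-factor part of $\Pcal$ onto the ring
of symmetric polynomials in $\xi_1,\ldots,\xi_m$. It turns $D_s$ into
multiplication by $p_s:=\sum_i\xi_i^s$. That ring is freely generated by
$p_1,\ldots,p_m$, and $\partial=D_1$. So the $m$-factor part of $\Fcal_\Q$
is the polynomial ring $\Q[p_2,\ldots,p_m]$, with weight $w$ corresponding
to degree $w-2m$ in the $\xi_i$.

For $m\le2$ this ring is zero in odd degrees. Hence $\Phi_0$ kills the
reduced monomial $u$ if $k=1$, and the reduced monomial $u_{k-2}^2$ if
$k\ge2$. Exactness is trivial for these $m$.

Let $m\ge3$, and suppose that $p_5f=p_3g$ with $f$ of odd degree. Then
$p_3$ divides $f$. Indeed, for $m=3,4$ it is the only generator of odd
degree, and for $m\ge5$ the elements $p_3$ and $p_5$ are distinct free
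generators. Writing $f=p_3q$ and cancelling $p_3$ gives $g=p_5q$, so
$(f,g)=\Phi_0q$. The reverse inclusion holds because $D_3$ and $D_5$
commute.
\end{proof}

\subsection{A rank inequality}

\begin{proposition}[Existence]\label{prop:existence}
For every $k\ge1$, the operator $X$ has nonzero kernel on $\Fcal_{K,2k}$.
\end{proposition}
\begin{proof}
Put $t:=a/b$ and work over the polynomial ring $A':=\Q[b,t]\subset K$. We
call the point $b=t=0$ the origin. For $h\in\Pcal$, equation
\eqref{eq:expansion} gives
\begin{equation}\label{eq:origin}
 b^{-1}h(0)=\sum_{i+j\ge1}b^{i+j-1}t^iZ_{ij}(h).
\end{equation}
This operator is defined over $A'$ and equals $Z_{01}(h)$ at the origin.
In particular, $X':=b^{-1}(u^2)(0)=tX$ equals $D_3$ at the origin.

\textbf{Step 1. A second flow.}
The reduced monomials of weight six are $u^3$ and $u_1^2$, and the only
one of weight nine is $u_1^3$. So there are $\alpha,\beta\in A'$ with
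\[
 X'u^3=\alpha u_1^3,\qquad X'u_1^2=\beta u_1^3\qquad\text{in }\Fcal_{A'}.
\]
At the origin $\alpha=3$ and $\beta=0$, since $3u^2u_3\equiv3u_1^3$ and
$2u_1u_4\equiv0$ modulo $\partial\Pcal$. Put
\[
 G:=\tfrac13(\beta u^3-\alpha u_1^2),\qquad Y':=b^{-1}G(0).
\]
The class of $X'G$ is zero, so \eqref{eq:rules} gives
$[X',Y']=b^{-1}(X'G)(0)=0$. By \eqref{eq:origin} and
Lemma~\ref{lem:leading}, the operator $Y'$ is defined over $A'$ and equals
$-Z_{01}(u_1^2)=D_5$ at the origin. It raises weight by five.

\textbf{Step 2. Comparison of ranks.}
Define $\Phi$ and $\Psi$ as in Lemma~\ref{lem:linear}, with $X',Y'$ in
place of $D_3,D_5$. They are finite matrices over $A'$, they equal
$\Phi_0,\Psi_0$ at the origin, and $\Psi\Phi=0$. A minor of $\Psi$ that is
nonzero at the origin is nonzero in $K$, so
$\rank_K\Psi\ge\rank_\Q\Psi_0$. Lemma~\ref{lem:linear} now gives
\[
 \rank_K\Phi\le\dim_K\ker\Psi\le\dim_\Q\ker\Psi_0=\rank_\Q\Phi_0
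   <\dim_\Q\Fcal_{\Q,2k}=\dim_K\Fcal_{K,2k}.
\]
Thus $\Phi$ kills a nonzero element of $\Fcal_{K,2k}$, and so does
$X=t^{-1}X'$.
\end{proof}

\section{Conservation, commutativity, and specialization}\label{sec:end}
We now prove Theorem~\ref{thm:main}.

\subsection{Conservation, uniqueness, and commutativity}
Proposition~\ref{prop:existence} provides a nonzero conserved class in
$\Fcal_{K,2k}$. By Proposition~\ref{prop:inverse}(b) with $B=K$, it is a
multiple of $F_k$. Hence $\Pi XF_k=0$ over $K$. This is an identity with
coefficients in the subring $A$, so it holds over $A$ and over every $B$.
Together with Proposition~\ref{prop:inverse}, it proves (ii) and the first
assertion of (i).

By \eqref{eq:rules}, $X$ is a derivation of the zeroth product:
\[
 X\bigl(F_k(0)F_l\bigr)=(XF_k)(0)F_l+F_k(0)XF_l.
\]
Both $XF_k$ and $XF_l$ lie in $\partial\Pcal_A$. So the first term on the
right vanishes and the second lies in $\partial\Pcal_A$. The class of
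$F_k(0)F_l$ is therefore conserved. Its weight $2k+2l-1$ is odd, so it is
zero by (ii). Thus $F_k(0)F_l\in\partial\Pcal_A$, and extending scalars to
$B$ completes (i).

\subsection{The classical limit}
By (ii) at $(a,\kappa)=(0,1)$, it suffices to check that $I_k$ is a
conserved density for $X_0$ of weight $2k$ with $\pi I_k=u^k$. This is
classical \cite{GD2}, and we recall the argument.

Let $Q=\partial+\cdots$ be the monic pseudodifferential square root of
$L$. For $P:=4\partial^3+6u\partial+3u_1$ one has
$[P,L]=u_3+6uu_1=X_0L$. So the derivation
$\delta:=X_0-\operatorname{ad}P$ satisfies $(\delta Q)Q+Q\,\delta Q=0$,
and comparing leading coefficients gives $\delta Q=0$. Hence
$X_0Q^{2k-1}=[P,Q^{2k-1}]$. The residue of a commutator of
pseudodifferential operators over $\Pcal$ lies in $\partial\Pcal$
\cite{Adler}, so $X_0[I_k]=0$.

If $\partial$ is given weight one, then $Q^{2k-1}$ has weight $2k-1$, and
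its residue has weight $2k$. Finally, $\pi\Res_\partial Q^{2k-1}$ is the
coefficient of $\xi^{-1}$ in $(\xi^2+u)^{k-1/2}$, which is
$\binom{k-1/2}{k}u^k=4^{-k}\binom{2k}ku^k$. This proves (iii).

\subsection{Arbitrary central charge}
Let $\phi(a,\kappa)$ be the coefficient of an $m$-factor monomial in
$F_k$. By Proposition~\ref{prop:inverse}(a), it is homogeneous of degree
$k-m$. Hence $\hbar^{m-k}\phi(\hbar,1)=\phi(1,1/\hbar)$, which is
\eqref{eq:scaling}, and $\phi(1,c/6)$ has degree at most $k-m$ in $c$. The
other assertions of (iv) are (i) and (ii) for $B=\C$ and
$(a,\kappa)=(1,c/6)$. The class $[H_{2k}^{(c)}]$ is nonzero because
$\pi F_k^{(c)}=u^k$. This completes the proof of Theorem~\ref{thm:main}.
\qed

\appendix
\section{Low-weight formulas}
These examples play no part in the proof. By
Proposition~\ref{prop:inverse}(a), $F_k$ is the homogenization of
$F_k^\hbar$. The values computed in \cite{Zhao} thus give $F_1=u$,
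$F_2=u^2$, and
\begin{align*}
 F_3&=u^3-\Bigl(\frac\kappa2+\frac a6\Bigr)u_1^2,\\
 F_4&=u^4-\Bigl(2\kappa+\frac{8a}3\Bigr)uu_1^2
    +\Bigl(\frac{\kappa^2}5+\frac{3a\kappa}{10}
               -\frac{61a^2}{180}\Bigr)u_2^2.
\end{align*}
Substitute $\kappa=1/t$ and $a=bt$. At the origin of
Section~\ref{sec:linear}, the densities $tF_3$ and $t^2F_4$ become
$-\frac12u_1^2$ and $\frac15u_2^2$. Up to scalars, these are the quadratic
densities of Lemma~\ref{lem:linear}.

\end{document}
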